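\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{tikz}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Li}{\operatorname{Li}}
\newcommand{\arccosh}{\operatorname{arccosh}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\i}{\sqrt{-1}}
\numberwithin{equation}{section}

\begin{document}
\title[A short proof of Murakami's asymptotic formula]
{A short proof of Murakami's asymptotic formula for the colored Jones polynomial of the figure-eight knot}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
H.~Murakami found an asymptotic formula for the $N$-dimensional colored Jones polynomial of the figure-eight knot at $\exp\bigl((u+2p\pi\i)/N\bigr)$, for $0<u<\arccosh(3/2)$ and any positive integer $p$.
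We give a short proof of it, with the same range of parameters and the same error term.
The proof uses the midpoint rule, a classical interpolation integral, the residue theorem on one rectangle, and Laplace's method on one side of that rectangle.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:introduction}
For a knot $K\subset S^3$ and a positive integer $N$, write $J_N(K;q)$ for the $N$-dimensional colored Jones polynomial, scaled to take the value $1$ on the unknot.
Interest in its behavior for large $N$ comes from a conjecture of R.~Kashaev \cite{Kashaev}, as extended by H.~Murakami and J.~Murakami \cite{MM}.
\begin{conj}[Volume conjecture]
For every knot $K$, the sequence $\frac{2\pi}{N}\log\bigl|J_N(K;e^{2\pi\i/N})\bigr|$ tends to the simplicial volume of $S^3\setminus K$, normalized to agree with the hyperbolic volume when $K$ is hyperbolic.
\end{conj}

Much more is known for the figure-eight knot $E$.
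J.~Andersen and S.~Hansen \cite{AH} found an asymptotic equivalent of $J_N(E;e^{2\pi\i/N})$.
H.~Murakami and Y.~Yokota \cite{MY} replaced $2\pi\i$ by $u+2\pi\i$ and related the growth rate to the $\mathrm{SL}(2;\C)$ Chern--Simons invariant.
For $0<u<\arccosh(3/2)$, Murakami \cite{M13} refined this to an asymptotic equivalence in which the adjoint Reidemeister torsion also appears.
He later extended it to $u+2p\pi\i$ for every positive integer $p$ \cite{M24}.

Our purpose is to give a short proof of this last result.
Let $\Li_2$ be the dilogarithm, with branch cut $[1,\infty)$, and put
\begin{align*}
  \varphi(u)&:=\log\left(\cosh u-\frac12-\frac12\sqrt{(2\cosh u+1)(2\cosh u-3)}\right),\\
  S_E(u)&:=\Li_2\bigl(e^{-u-\varphi(u)}\bigr)-\Li_2\bigl(e^{-u+\varphi(u)}\bigr)+u\bigl(\varphi(u)+2\pi\i\bigr),\\
  T_E(u)&:=\frac{2}{\sqrt{(2\cosh u+1)(2\cosh u-3)}}.
\end{align*}
Logarithms and square roots are always principal, with arguments taken in $(-\pi,\pi]$.
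This agrees with the choices made in \cite{M24}.
\begin{thm}[{\cite[Theorem~1.4]{M24}}]\label{thm:main}
Fix a real number $u$ with $0<u<\arccosh(3/2)$ and a positive integer $p$, and set $\xi:=u+2p\pi\i$.
As $N\to\infty$,
\begin{multline}\label{eq:main}
  J_N\bigl(E;e^{\xi/N}\bigr)\\
  =\frac{\sqrt{-\pi}}{2\sinh(u/2)}\,T_E(u)^{1/2}\,
  J_p\bigl(E;e^{4N\pi^2/\xi}\bigr)
  \left(\frac{N}{\xi}\right)^{1/2}e^{NS_E(u)/\xi}\bigl(1+O(N^{-1})\bigr).
\end{multline}
\end{thm}

The only earlier proof for general $p$ that we know of is the one in \cite{M24}.
It cuts the sum defining $J_N$ into $p$ blocks and links them by three functional equations of Faddeev's quantum dilogarithm \cite{Faddeev}, with a separate computation when $\gcd(p,N)>1$.
Each block is then treated by T.~Ohtsuki's versions of the Poisson summation formula and the saddle point method \cite{Ohtsuki}.
Their hypotheses are checked by finding the components of a sublevel set in a hexagon, which rests on several inequalities between values of the dilogarithm.
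The later papers \cite{M25,M23,M26} on other ranges of $\xi$, and the work of A.~Hock and S.~Shadrin \cite{HS} in the case $p=1$, also start from the quantum dilogarithm.

Three observations let us avoid these steps.
\begin{enumerate}
\item
The number $e^{4N\pi^2/\xi}$ is exponentially large, so only the leading monomial of $J_p$ matters in \eqref{eq:main}.
Accordingly only one saddle point matters, and the first $p-1$ blocks can be bounded term by term.
\item
The midpoint rule gives the size and the constant factor of the summands, without any division into blocks.
A holomorphic interpolation is needed only in the last block, and only up to a constant factor.
\item
In a suitable coordinate, the saddle point is the maximum of an elementary real integral along the imaginary axis.
A rectangle with one side on this axis serves as the contour, essentially because the argument of a complex number is at most $\pi$, while the summation kernel decays at the rate $2\pi$.
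\end{enumerate}

\begin{rem}
The tools are not new.
Up to a change of variable, the potential function below and its monotonicity along the imaginary axis appear in \cite{M24}, as does the remark that the last summands decrease in modulus.
The residue theorem was applied to this sum in \cite{AH,M13}.
Formulas of Euler--Maclaurin type were applied to such products at roots of unity by S.~Garoufalidis and D.~Zagier \cite[\S~8]{GZ} and by S.~Bettin and S.~Drappeau \cite{BD}.
The integral \eqref{eq:Psi} is a classical solution of a first order difference equation, going back to N.~E.~N\"orlund \cite{Norlund}; see also \cite[\S~3]{BF} and \cite[\S~5]{FS}.
It plays the part that the logarithm of a quotient of quantum dilogarithms plays in \cite{M24}.
We prove all that we need about these tools; the only result quoted, apart from basic analysis, is the formula \eqref{eq:HL}.
\end{rem}

Section~\ref{sec:preliminaries} introduces the potential function.
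In Section~\ref{sec:summation} we estimate and interpolate the summands, and in Section~\ref{sec:approximation} we discard the two ends of the sum.
Section~\ref{sec:residue} turns what is left into an integral, from which Theorem~\ref{thm:main} is derived in Section~\ref{sec:proof}.
Section~\ref{sec:modular} comments on the factor $J_p$.
The proofs of two standard lemmas are postponed to Section~\ref{sec:lemmas}.

\section{Preliminaries}\label{sec:preliminaries}
We start from the formula of K.~Habiro \cite{Habiro} and T.~Le \cite{Le} (see also \cite[Theorem~5.1]{Masbaum}):
\begin{equation}\label{eq:HL}
  J_N(E;q)=\sum_{k=0}^{N-1}\prod_{l=1}^{k}\bigl(q^N+q^{-N}-q^l-q^{-l}\bigr).
\end{equation}
From now on $u$ and $p$ are fixed, $N$ is large, and implied constants may depend on $u$ and $p$.
Note that $u<1$.
Put
\begin{equation*}
  h:=\frac{\xi}{N},\qquad
  g(w):=2\cosh u-2\cosh w,\qquad
  P_k:=\prod_{l=1}^{k}g(lh),
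\end{equation*}
so that $J_N(E;e^{h})=\sum_{k=0}^{N-1}P_k$.

We always write $w=x+t\i$ with $x,t\in\R$.
Since
\begin{equation*}
  g(w)=2\cosh u-2\cosh x\cos t-2\i\sinh x\sin t,
\end{equation*}
the function $g$ takes no value in $(-\infty,0]$ on the connected open set
\begin{equation*}
  \Omega:=\C\setminus\{w\mid |x|\ge u,\ t\in2\pi\Z\}.
\end{equation*}
The potential function
\begin{equation*}
  G(w):=\Li_2\bigl(e^{-u-w}\bigr)-\Li_2\bigl(e^{-u+w}\bigr)+uw
\end{equation*}
is holomorphic in $\Omega$.
It is also continuous on the closed strip $|x|\le u$, because $\Li_2(z)=\sum_{n\ge1}z^n/n^2$ for $|z|\le1$.
Its derivative $u+\log(1-e^{-u-w})+\log(1-e^{-u+w})$ has exponential $g(w)$ and is real at $w=0$, so it is the principal logarithm of $g$ throughout $\Omega$.
Thus
\begin{equation}\label{eq:G}
  G'(w)=\log g(w),\qquad G(0)=0,\qquad G(w+2\pi\i)=G(w)+2u\pi\i.
\end{equation}
On the imaginary axis we have $G(t\i)=f(t)\i$, with the real function
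\begin{equation*}
  f(t):=\int_0^t\log(2\cosh u-2\cos s)\,ds.
\end{equation*}

Define $\alpha\in(0,\pi/3)$ by $\cos\alpha=\cosh u-1/2$.
Then $(2\cosh u+1)(2\cosh u-3)=-4\sin^2\alpha$, and so
\begin{equation}\label{eq:alpha}
  \varphi(u)=-\alpha\i,\qquad
  S_E(u)=G\bigl((2\pi-\alpha)\i\bigr),\qquad
  T_E(u)=\frac{1}{\i\sin\alpha}.
\end{equation}
Put $\tau:=2p\pi-\alpha$ and $b_-:=2(p-1)\pi+\alpha$.
Our saddle point will be $\tau\i$.
\begin{lem}\label{lem:f}
The function $f$ is strictly increasing on $[b_-,\tau]$ and strictly decreasing on $[\tau,b_-+2\pi]$, and $f''(\tau)=-2\sin\alpha$.
For $t\le b_-$ we have $f(t)\le f(\tau)-2\pi u$.
\end{lem}
\begin{proof}
The first sentence follows from $f'(t)=\log(1+2\cos\alpha-2\cos t)$.
If $t\le b_-$, then $t+2m\pi\in[b_-,b_-+2\pi]$ for some integer $m\ge1$, and \eqref{eq:G} gives $f(t)=f(t+2m\pi)-2m\pi u\le f(\tau)-2\pi u$.
\end{proof}

\section{Summation}\label{sec:summation}
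We attach the summand $P_k$ to the point $w_k:=(k+1/2)h$ of the segment $[0,\xi]$.
\begin{lem}\label{lem:midpoint}
Fix $r\in(0,1)$.
Uniformly for $0\le k\le rN$, we have
\begin{equation*}
  P_k=\frac{e^{G(w_k)/h}}{2\sinh(u/2)}\bigl(1+O(N^{-1})\bigr).
\end{equation*}
\end{lem}
\begin{proof}
The segment from $0$ to $(1+r)\xi/2$ lies in $\Omega$, so $G'''$ is bounded on it.
By Taylor's formula at $lh$,
\begin{equation*}
  \log g(lh)=\frac{G(w_l)-G(w_{l-1})}{h}+O(N^{-2})\qquad(1\le l\le k).
\end{equation*}
Sum over $l$, and use $G(w_0)/h=\frac12\log g(0)+O(N^{-1})$ and $g(0)=4\sinh^2(u/2)$.
\end{proof}

The summands oscillate, so we cannot simply add up these approximations.
We need a holomorphic function that takes the exact values $P_k$.
On the horizontal strip $U:=\{w\mid 2(p-1)\pi<t<2p\pi\}\subset\Omega$, define
\begin{equation}\label{eq:Psi}
  \Psi_N(w):=\frac{\pi\i}{2h^2}\int_{-\infty}^{\infty}\frac{G(w+y)}{\cos^2(\pi y/h)}\,dy.
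\end{equation}
\begin{lem}\label{lem:Psi}
The function $\Psi_N$ is holomorphic in $U$, and the following hold.
\begin{enumerate}
\item $\Psi_N(w+h/2)-\Psi_N(w-h/2)=\log g(w)$ whenever $w\pm h/2\in U$.
\item $\Psi_N(w)=G(w)/h+O(N^{-1})$ uniformly on compact subsets of $U$.
\end{enumerate}
\end{lem}
Part (1) is a single residue and part (2) is Taylor's formula; the details are in Section~\ref{sec:lemmas}.
\begin{cor}\label{cor:A}
There is a holomorphic function $A_N$ on $U$ such that $A_N(w_k)=P_k$ whenever $w_k\in U$, and
\begin{equation*}
  A_N(w)=\frac{e^{G(w)/h}}{2\sinh(u/2)}\bigl(1+O(N^{-1})\bigr)
\end{equation*}
uniformly on compact subsets of $U$.
\end{cor}
\begin{proof}
By Lemma~\ref{lem:Psi}~(1), the number $C_N:=P_ke^{-\Psi_N(w_k)}$ is the same for all $k$ with $w_k\in U$.
Put $A_N:=C_Ne^{\Psi_N}$.
To evaluate $C_N$, take $k=\lfloor rN\rfloor$ with $r=1-1/(2p)$, so that $w_k\to r\xi\in U$.
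Lemmas~\ref{lem:midpoint} and \ref{lem:Psi}~(2) give $2\sinh(u/2)\,C_N=1+O(N^{-1})$.
The estimate for $A_N$ now follows from Lemma~\ref{lem:Psi}~(2).
\end{proof}

\section{Approximation}\label{sec:approximation}
Put $\nu:=u/(2p\pi)$ and $c:=2p\pi/|\xi|^2$.
Then $1/h=cN(\nu-\i)$, and the segment $[0,\xi]$ lies on the line $x=\nu t$.
With $H:=\Im G+\nu\Re G$, we have
\begin{equation}\label{eq:moduli}
  \bigl|e^{G(w)/h}\bigr|=e^{cNH(w)},\qquad
  \bigl|e^{2\pi\i w/h}\bigr|=e^{2\pi cN(x-\nu t)},\qquad
  H(t\i)=f(t).
\end{equation}
If $0\le x\le3u$, then $|g(w)|\le4\cosh3<e^4$.
Since $\nu<1/(2\pi)$, it follows that
\begin{equation}\label{eq:slope}
  \frac{\partial H}{\partial x}=\arg g+\nu\log|g|<\pi+\frac{2}{\pi}<\frac{5\pi}{4}
  \qquad(w\in\Omega,\ 0\le x\le3u).
\end{equation}
\begin{lem}\label{lem:ends}
There exist $b_+\in(\tau,2p\pi)$ and $\varepsilon\in(0,\pi u/4]$, independent of $N$, such that
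\begin{enumerate}
\item $H(w)\le f(\tau)-\varepsilon$ if $0\le x<u$ and $t\in[0,b_-]\cup[b_+,2p\pi]$,
\item $|g(w)|\le1$ if $w\in[0,\xi]$ and $t\ge b_+$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $0\le x<u$.
If $t\le b_-$, then \eqref{eq:slope} and Lemma~\ref{lem:f} give $H(w)\le f(t)+5\pi u/4\le f(\tau)-3\pi u/4$.
If $t=2p\pi$, then $0<g(w)\le2\cosh u-2<1$, so $\partial H/\partial x<0$ and $H(w)\le f(2p\pi)<f(\tau)$.
Since $H$ is uniformly continuous on $\{0\le x\le u,\ 0\le t\le2p\pi\}$, (1) holds when $\varepsilon$ is small and $b_+$ is close to $2p\pi$.
So does (2), because $g(\xi)=0$.
\end{proof}
Now put
\begin{equation*}
  k_-:=\left\lfloor\frac{Nb_-}{2p\pi}\right\rfloor,\qquad
  k_+:=\left\lceil\frac{Nb_+}{2p\pi}\right\rceil,\qquad
  t_\pm:=\Im(k_\pm h).
\end{equation*}
Then $t_-\le b_-<\tau<b_+\le t_+$, and $t_\pm\to b_\pm$ as $N\to\infty$.
By Lemmas~\ref{lem:midpoint} and \ref{lem:ends}~(1), we have $P_k=O\bigl(e^{cN(f(\tau)-\varepsilon)}\bigr)$ uniformly for $k<k_-$ and for $k=k_+$.
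By Lemma~\ref{lem:ends}~(2), we have $|P_k|\le|P_{k_+}|$ for $k_+<k<N$.
Therefore
\begin{equation}\label{eq:window}
  J_N\bigl(E;e^h\bigr)=\sum_{k_-\le k<k_+}P_k+O\bigl(Ne^{cN(f(\tau)-\varepsilon)}\bigr).
\end{equation}

\section{The residue theorem}\label{sec:residue}
We replace the sum in \eqref{eq:window} by an integral along the imaginary axis.
\begin{prop}\label{prop:integral}
We have
\begin{equation*}
  \sum_{k_-\le k<k_+}P_k
  =\frac{\i}{h}\int_{t_-}^{t_+}\frac{A_N(t\i)}{1+e^{-2\pi t/h}}\,dt
  +O\bigl(Ne^{cN(f(\tau)-\varepsilon)}\bigr).
\end{equation*}
\end{prop}
\begin{figure}[ht]
\begin{tikzpicture}
  \draw[->] (-0.4,0) -- (6.2,0) node[right] {$x$};
  \draw[->] (0,-0.3) -- (0,5.3) node[above] {$t$};
  \foreach \y in {0,2.4,4.8} {\draw[line width=2pt,gray] (1.6,\y) -- (5.8,\y);}
  \draw[dashed] (0,0) -- (1.6,4.8) node[above] {$\xi$};
  \draw[thick] (0,2.78) rectangle (4.8,4.64);
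  \fill (0,4.42) circle (2pt) node[left] {$\tau\i$};
  \node at (3.1,3.7) {$R$};
  \node[below] at (1.6,0) {$u$};
  \node[below] at (4.8,0) {$3u$};
\end{tikzpicture}
\caption{The rectangle $R$ for $p=2$ (not to scale).
The points $w_k$ lie on the dashed segment, and the gray rays are outside $\Omega$.}
\label{fig:R}
\end{figure}
\begin{proof}
Let $R$ be the rectangle $0\le x\le3u$, $t_-\le t\le t_+$ (Figure~\ref{fig:R}).
For large $N$ it stays in a fixed compact subset of $U$.
The poles of $1/(1+e^{2\pi\i w/h})$ in $R$ are the points $w_k$ with $k_-\le k<k_+$.
They are interior points and simple poles, with residue $-h/(2\pi\i)$.
Orienting $\partial R$ clockwise, we obtain from Corollary~\ref{cor:A}
\begin{equation*}
  \sum_{k_-\le k<k_+}P_k=\frac1h\int_{\partial R}\frac{A_N(w)}{1+e^{2\pi\i w/h}}\,dw.
\end{equation*}
The left side of $R$ gives the integral in the statement.

On the other three sides the integrand is $O(e^{cNV(w)})$, where
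\begin{equation*}
  V(w):=H(w)-2\pi\max\{0,x-\nu t\}.
\end{equation*}
On the right side this follows from Corollary~\ref{cor:A} and \eqref{eq:moduli}, since $x-\nu t\ge2u$ there.
On a horizontal side we have $w=k_\pm h+(x-\nu t)$, so $e^{2\pi\i w/h}=e^{s(1+\nu\i)}$ with $s=2\pi cN(x-\nu t)$.
The same bound then holds because $|1+e^{s(1+\nu\i)}|/\max\{1,e^s\}$ is bounded away from $0$ for $s\in\R$: it is continuous, never vanishes, and tends to $1$ as $s\to\pm\infty$.

It remains to see that $V\le f(\tau)-\varepsilon$ on these three sides.
On a horizontal side this holds for $x\le\nu t$ by Lemma~\ref{lem:ends}~(1), and for $x\ge\nu t$ the function $V$ decreases in $x$ by \eqref{eq:slope}.
On the right side, \eqref{eq:slope} and Lemma~\ref{lem:f} give
\begin{equation*}
  V(w)\le f(t)+\frac{5\pi}{4}\cdot3u-2\pi\cdot2u\le f(\tau)-\frac{\pi u}{4}.\qedhere
\end{equation*}
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}
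Put $\lambda:=\i/h=cN(1+\nu\i)$.
We use Laplace's method in the following form, proved in Section~\ref{sec:lemmas}.
\begin{lem}\label{lem:Laplace}
If $r_N$ is continuous on $[t_-,t_+]$ and $r_N(t)=1+O(N^{-1})$ uniformly, then
\begin{equation*}
  \lambda\int_{t_-}^{t_+}e^{\lambda f(t)}r_N(t)\,dt
  =\left(\frac{\pi\lambda}{\sin\alpha}\right)^{1/2}e^{\lambda f(\tau)}\bigl(1+O(N^{-1})\bigr).
\end{equation*}
\end{lem}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $t_-\to b_->0$, the number $|e^{-2\pi t/h}|=e^{-2\pi cN\nu t}$ is exponentially small, uniformly for $t\ge t_-$.
By Corollary~\ref{cor:A}, the integrand in Proposition~\ref{prop:integral} is thus $e^{\lambda f(t)}r_N(t)/\bigl(2\sinh(u/2)\bigr)$ with $r_N$ as in Lemma~\ref{lem:Laplace}.
The errors in \eqref{eq:window} and Proposition~\ref{prop:integral} are exponentially smaller than $|e^{\lambda f(\tau)}|=e^{cNf(\tau)}$.
Hence
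\begin{equation}\label{eq:one_saddle}
  J_N\bigl(E;e^h\bigr)
  =\frac{1}{2\sinh(u/2)}\left(\frac{\pi\lambda}{\sin\alpha}\right)^{1/2}
  e^{G(\tau\i)/h}\bigl(1+O(N^{-1})\bigr).
\end{equation}

We now identify the factors.
Since $0<\arg\xi<\pi/2$, we get from \eqref{eq:alpha}
\begin{equation*}
  \left(\frac{\pi\lambda}{\sin\alpha}\right)^{1/2}
  =e^{\pi\i/4}\left(\frac{\pi}{\sin\alpha}\right)^{1/2}\left(\frac N\xi\right)^{1/2}
  =\sqrt{-\pi}\,T_E(u)^{1/2}\left(\frac N\xi\right)^{1/2}.
\end{equation*}
Put $\tilde q:=e^{4\pi^2/h}=e^{4N\pi^2/\xi}$.
From $u=Nh-2p\pi\i$ we have $e^{2u\pi\i/h}=\tilde q^{\,p}$, and from \eqref{eq:G} and \eqref{eq:alpha} we have $G(\tau\i)=S_E(u)+2(p-1)u\pi\i$.
So
\begin{equation*}
  e^{G(\tau\i)/h}=\tilde q^{\,p(p-1)}e^{NS_E(u)/\xi}.
\end{equation*}
Finally, the $k$-th summand of $J_p(E;q)$ in \eqref{eq:HL} is a Laurent polynomial with leading term $q^{pk}$, where $0\le k\le p-1$.
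Therefore
\begin{equation}\label{eq:J_p}
  J_p(E;\tilde q)=\tilde q^{\,p(p-1)}\bigl(1+O(|\tilde q|^{-1})\bigr),
  \qquad|\tilde q|=e^{4\pi^2c\nu N}.
\end{equation}
Substituting the last three displays into \eqref{eq:one_saddle} gives \eqref{eq:main}.
\end{proof}

\section{Quantum modularity}\label{sec:modular}
With $X:=2\pi\i/h$ we have $e^h=e^{2\pi\i/X}$ and $\tilde q=e^{-2\pi\i X}$.
For this reason Theorem~\ref{thm:main} is read in \cite{M24} as an analogue of Zagier's quantum modularity conjecture \cite{Zagier}.

By \eqref{eq:J_p}, the theorem stays true if $J_p(E;q)$ is replaced by any Laurent polynomial with leading term $q^{p(p-1)}$.
In our proof this monomial comes from the quasi-periodicity of $G$ in \eqref{eq:G}.
The decomposition in \cite{M24} matches each of the $p$ blocks with a summand of $J_p$.
That is finer information than the theorem states, and our argument does not recover it.
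Our shortcut also needs $u>0$: in Zagier's setting $u=0$ one has $|\tilde q|=1$, and no monomial of $J_p$ dominates.

\section{Lemmas}\label{sec:lemmas}
\begin{proof}[Proof of Lemma~\ref{lem:Psi}]
The function $G''(w)=\sinh w/(\cosh w-\cosh u)$ tends to $\pm1$ as $x\to\pm\infty$, uniformly in $t$.
So it is bounded on every closed horizontal strip contained in $U$, and $G(w)=O(1+|w|^2)$ there.
Since $h\notin\R$, the function $\cos^{-2}(\pi y/h)$ has no real pole, and it decays exponentially as $\Re y\to\pm\infty$ with $\Im y$ bounded.
Hence \eqref{eq:Psi} converges locally uniformly, and $\Psi_N$ is holomorphic.

(1).
The substitutions $v=y\pm h/2$ give
\begin{equation*}
  \Psi_N(w+h/2)-\Psi_N(w-h/2)
  =\frac{\pi\i}{2h^2}\left(\int_{\R+h/2}-\int_{\R-h/2}\right)\frac{G(w+v)}{\sin^2(\pi v/h)}\,dv.
\end{equation*}
The only pole between the two lines is $v=0$, with residue $(h/\pi)^2G'(w)$, and the line $\R+h/2$ is the upper one.
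So the right-hand side equals $\frac{\pi\i}{2h^2}(-2\pi\i)(h/\pi)^2G'(w)=\log g(w)$.

(2).
Replacing $y$ by $y/N$ in \eqref{eq:Psi}, we have
\begin{equation*}
  h\Psi_N(w)=\int_{-\infty}^{\infty}G(w+y/N)\rho(y)\,dy,
  \qquad\rho(y):=\frac{\pi\i}{2\xi\cos^2(\pi y/\xi)}.
\end{equation*}
The function $\rho$ is even, decays exponentially, and does not depend on $N$.
Since $\Im(1/\xi)<0$, its primitive $\frac{\i}{2}\tan(\pi y/\xi)$ tends to $\pm1/2$ as $y\to\pm\infty$.
Thus $\int\rho(y)\,dy=1$ and $\int y\rho(y)\,dy=0$.
The bound on $G''$ gives
\begin{equation*}
  G(w+y/N)=G(w)+G'(w)y/N+O(y^2/N^2),
\end{equation*}
uniformly for $y\in\R$ and $w$ in a compact subset of $U$.
Integrating against $\rho$, we obtain $h\Psi_N(w)=G(w)+O(N^{-2})$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:Laplace}]
By Lemma~\ref{lem:f}, a small neighborhood of $\tau$ in $(b_-,b_+)$ has a smooth parametrization $t=t(s)$, $|s|\le\delta$, such that
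\begin{equation*}
  f(t(s))=f(\tau)-s^2\sin\alpha,\qquad t'(s)=1+\beta s+O(s^2)
\end{equation*}
for a constant $\beta$.
On the rest of $[t_-,t_+]$, the same lemma bounds $f$ above by a constant smaller than $f(\tau)$.
Since $\Re\lambda=cN$, the integral $\int_{t_-}^{t_+}e^{\lambda(f(t)-f(\tau))}r_N(t)\,dt$ differs by an exponentially small amount from
\begin{equation*}
  \int_{-\delta}^{\delta}e^{-\lambda s^2\sin\alpha}\bigl(1+\beta s+O(s^2+N^{-1})\bigr)\,ds.
\end{equation*}
The term $1$ contributes $\bigl(\pi/(\lambda\sin\alpha)\bigr)^{1/2}$ up to an exponentially small error, the term $\beta s$ contributes $0$, and the remainder contributes $O(N^{-3/2})$.
As $|\lambda|=N/|\xi|$, the lemma follows.
\end{proof}

\end{document}
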